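\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hR}{\widehat{\mathbb{R}}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\circledast}

\begin{document}
\title{A Short Proof of the Todorov--Vernaeve Theorem on the Full Algebra of Asymptotic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Todorov and Vernaeve constructed a differential algebra which contains the Schwartz distributions
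canonically and whose scalars form an algebraically closed field with the Hahn--Banach extension property.
We give a simpler proof of their theorem, for the same algebra and the same embedding. The main technical
step is the existence of almost positive mollifiers with many vanishing moments. We obtain them in all
dimensions at once by separating a point from a finite-dimensional convex set. The properties of the
embedding then reduce to two estimates for convolutions with compact support. The proof uses no model theory.
\end{abstract}

\section{Introduction}\label{S: Introduction}

In the 1980's J.F. Colombeau showed that Schwartz distributions can be multiplied within a differential algebra
which keeps the usual product of smooth functions (Colombeau~\cite{Col}). The scalars of his algebra form a
ring with zero divisors. Later an algebra of the same type was built over A. Robinson's field $^\rho\C$ of
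asymptotic numbers (Robinson~\cite{Rob}, Oberguggenberger \& Todorov~\cite{OT}), but there the embedding of
the distributions depends on the choice of a non-standard mollifier. T. Todorov and H. Vernaeve~\cite{TV}
removed this choice by taking the test functions themselves as the index set of an ultrapower.

We denote their real and complex asymptotic numbers by $\hR$ and $\hC$, and their algebra of asymptotic
functions on an open set $\Omega\subseteq\R^d$ by $\hE(\Omega)$. The definitions are recalled in
Sections~\ref{S: Ultrafilter}--\ref{S: Asymptotic}. As usual $\E(\Omega)$, $\D(\Omega)$ and $\D'(\Omega)$ are the
spaces of smooth functions, test functions and distributions, and $(\,\cdot\,|\,\cdot\,)$ is the pairing.
Here is their result.

\begin{theorem}[Todorov \& Vernaeve]\label{T: Main}\leavevmode
\begin{enumerate}
\item\label{No: Scalars} $\hR$ is a non-archimedean \textbf{real closed field} containing $\R$, and
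$\hC=\hR\oplus i\hR$ is an \textbf{algebraically closed field}. They carry a valuation $v$ such that
$|a|<|b|$ implies $v(a)\geq v(b)$.

\item\label{No: Algebra} The family $\hE(\Omega)$ is a \textbf{sheaf of commutative differential algebras}
over $\hC$, supplied with a $\hC$-valued pairing with $\D(\Omega)$ and with composition with diffeomorphisms.
The elements of $\hE(\R^d)$ with zero gradient are exactly the scalars in $\hC$.

\item\label{No: Embedding} There is a \textbf{canonical} $\C$-linear injection
$E_\Omega:\D'(\Omega)\to\hE(\Omega)$ such that for all $T\in\D'(\Omega)$, $f\in\E(\Omega)$ and
$\tau\in\D(\Omega)$:
\begin{description}
\item[(a)] $E_\Omega$ commutes with partial derivatives and with restrictions to open subsets, and it
preserves supports.
\item[(b)] $E_\Omega(f)$ is the class of the constant net $f$. In particular, $\E(\Omega)$ is a differential
subalgebra of $\hE(\Omega)$ over $\C$.
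\item[(c)] $(E_\Omega(T)|\tau)=(T|\tau)$.
\item[(d)] $(E_\Omega(f)E_\Omega(T)|\tau)=(E_\Omega(fT)|\tau)$.
\item[(e)] $(E_\Omega(T)\circ\psi|\tau')=(E_{\Omega'}(T\circ\psi)|\tau')$ for every diffeomorphism
$\psi:\Omega'\to\Omega$ and every $\tau'\in\D(\Omega')$.
\item[(f)] $(E_\Omega(g)E_\Omega(h)-E_\Omega(gh)|\tau)$ is infinitesimal for all continuous functions $g,h$ on
$\Omega$.
\end{description}

\item\label{No: NSA} $\hR$, $\hC$ and $\hE(\Omega)$ are isomorphic to the \textbf{non-standard} objects
$^\rho\R$, $^\rho\C$ and $^\rho\E(\Omega)$ of an ultrapower with a canonical infinitesimal $\rho$.

\item\label{No: HB} $\hR$ and $\hC$ are \textbf{spherically complete}, and the \textbf{Hahn--Banach extension
principle} holds over them and over their spherically complete subfields.
\end{enumerate}
\end{theorem}

The central statements are \#\ref{No: Scalars} and \#\ref{No: Embedding}
(\cite{TV}, Theorems 4.2 and 5.3--5.5; we use the numbering of the arXiv version). The last two come from
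Sections 7 and 8 of \cite{TV}.

Everything rests on the existence of test functions with integral $1$, any given number of vanishing moments,
and $L^1$-norm close to $1$. In (Oberguggenberger \& Todorov~\cite{OT}, Lemma 2.2) they are found by solving a
Vandermonde system and computing the orders of its minors in a small parameter. In (\cite{TV}, Theorem 2.2)
the moments are removed one at a time, while the $L^1$-norm and all derivatives are tracked through the
induction. These proofs, like the one in (Oberguggenberger \& Vernaeve~\cite{OV}, Section 5), treat one
variable first and then take products. The later axiomatic presentations
(Todorov~\cite{Tod11}, \cite{Tod13}) rely on \cite{OT} and \cite{TV} for the existence of the algebra.

In \textbf{this article}:
\begin{description}
\item[(i)] We replace the construction of the mollifiers by a separation argument
(Section~\ref{S: Ultrafilter}). If they did not exist, some non-zero polynomial would satisfy
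$(1+1/n)|P(x)|\leq P(0)$ for all $x$, which is absurd. There is no induction, no linear system, no reduction
to one variable and no constant to compute. Bare existence is enough, since a canonical embedding singles out
no mollifier.

\item[(ii)] We reduce the embedding to two estimates on $\R^d$ (Sections~\ref{S: Nets} and
\ref{S: Embedding}). One gives moderateness. The other handles smooth functions, continuous functions and the
pairing together.

\item[(iii)] We prove \#\ref{No: NSA} and \#\ref{No: HB} directly on nets
(Sections~\ref{S: NSA} and \ref{S: HB}), without superstructures, transfer or overflow, and without quoting
Luxemburg's theorem. Any ultrafilter containing the directing sets will do. The $\mathfrak{c}^+$-good
ultrafilter of \cite{TV} is a special case. Goodness serves there to obtain a saturated model and to compare
it with other models, a topic which we do not discuss.
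\end{description}

The tools are classical. Convex separation is a standard method in truncated moment problems (see
Ambrozie~\cite{Amb}), and the same duality underlies Helly's lemma and the norming sets of approximation
theory (Wendland~\cite{Wen}, Chapter 3). We know of no earlier use of it for these mollifiers. The use of
Taylor's formula and of the finite order of a distribution goes back to Colombeau~\cite{Col}. Three arguments
are already short and are included, without any claim of novelty, to make the proof complete: those for
algebraic closedness (\cite{TV}), for the sheaf property (Grosser, Kunzinger, Oberguggenberger \&
Steinbauer~\cite{GKOS}, Section 1.2) and for the extension of functionals (Ingleton~\cite{Ing}).

\section{Directing Sets and the Ultrafilter}\label{S: Ultrafilter}

Let $\D_0=\D(\R^d)$. The \textbf{radius of support} of a non-zero $\varphi\in\D_0$ is
$R_\varphi=\sup\{\|x\|:\varphi(x)\neq0\}>0$. For $\varphi=0$ we let $R_\varphi=1$.

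\begin{definition}[Directing Sets]\label{D: Directing}
For $n\in\N$ the set $\D_n$ consists of the real-valued even $\varphi\in\D_0$ such that
\begin{align}
&\int P\varphi\,dx=P(0)\ \text{ for all polynomials $P$ of degree}\leq n,
\qquad \|\varphi\|_1\leq1+\frac1n,\label{E: Shape}\\
&R_\varphi\leq\frac1n,\qquad
\|\partial^\alpha\varphi\|_\infty\leq R_\varphi^{-2(|\alpha|+d)}\ \text{ for all }|\alpha|\leq n.
\label{E: Scale}
\end{align}
\end{definition}

These are the sets of (\cite{TV}, Definition 2.1). We shall use the elementary \textbf{separation theorem}: if
$M\subseteq\R^N$ is non-empty and convex, closed or not, and $e\notin M$, then there is a non-zero linear form
$\ell$ with $\ell(m)\leq\ell(e)$ for all $m\in M$ (Rockafellar~\cite{Roc}, Theorem 11.3).

\begin{theorem}[Existence of Mollifiers]\label{T: Mollifiers}
Every $\D_n$ is non-empty.
\end{theorem}

\begin{proof}
Consider the convex set of moment vectors
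\[
M=\Big\{\Big(\int x^\alpha\psi\,dx\Big)_{|\alpha|\leq n}:\ \psi\in\D_0\text{ real-valued},\
\|\psi\|_1\leq1+\frac1n\Big\},
\]
and let $e=(1,0,\dots,0)$ be the moment vector of the Dirac measure. Suppose that $e\notin M$. The
coefficients of a separating form define a real polynomial $P\neq0$ with $\int P\psi\,dx\leq P(0)$ for all
$\psi$ as above. Take $\psi=\pm(1+1/n)\theta$, where $\theta\geq0$ is a test function with integral $1$, and
let the support of $\theta$ shrink to a point $x$. We get
\[
\Big(1+\frac1n\Big)|P(x)|\leq P(0)\qquad\text{for all }x\in\R^d.
\]
The case $x=0$ gives $P(0)=0$, and then $P=0$, a contradiction.

Thus some real-valued $\psi\in\D_0$ satisfies (\ref{E: Shape}). So does its even part, so we may assume that
$\psi$ is even. The dilations $\varphi(x)=t^{-d}\psi(x/t)$, $t>0$, also satisfy (\ref{E: Shape}). They satisfy
(\ref{E: Scale}) for small $t$, because $R_\varphi$ is a constant multiple of $t$ and
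$R_\varphi^{2(|\alpha|+d)}\|\partial^\alpha\varphi\|_\infty$ is a constant multiple of $t^{|\alpha|+d}$.
\end{proof}

The sets $\D_n$ decrease, so by Zorn's lemma some ultrafilter $\U$ on $\D_0$ contains them all. It is free,
because $0<R_\varphi\leq1/n$ cannot hold for every $n$. From now on \textbf{$\U$ is any such ultrafilter}.

A property of $\varphi$ holds \textbf{almost everywhere} (a.e.) if it holds on a set in $\U$. Finitely many
properties which hold a.e. hold simultaneously a.e., and either a property or its negation holds a.e. Limits
in $\varphi$ are taken along $\U$. For example, $R_\varphi\to0$.

\section{Nets and Regularization of Distributions}\label{S: Nets}

A \textbf{net} is a family indexed by $\varphi\in\D_0$. We write $K\Subset\Omega$ for a compact subset of
$\Omega$ and $\|f\|_K=\sup_K|f|$. ``Near $K$'' means on some open neighborhood of $K$.

\begin{definition}[Moderate and Negligible Nets]\label{D: Nets}
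A net $(A_\varphi)$ in $\C$ is \textbf{moderate} if $|A_\varphi|\leq R_\varphi^{-m}$ a.e. for some $m\in\N$. It
is \textbf{negligible} if for each $p\in\N$ we have $|A_\varphi|\leq R_\varphi^{p}$ a.e. A net $(f_\varphi)$ in
$\E(\Omega)$ is moderate (negligible) if $(\|\partial^\alpha f_\varphi\|_K)$ is moderate (negligible) for every
$K\Subset\Omega$ and every multi-index $\alpha$.
\end{definition}

Constant factors in these bounds do not matter, since $R_\varphi\to0$.

We use the following facts about the space $\E'(\R^d)$ of distributions with compact support
(H\"ormander~\cite{Hor}, Chapters 2 and 4). Each $S\in\E'(\R^d)$ has finite order, that is,
$|(S|\tau)|\leq C\max_{|\beta|\leq k}\|\partial^\beta\tau\|_\infty$ for some $C,k$ and all $\tau\in\D_0$. The
convolution $\star$ on $\E'(\R^d)$ is commutative and associative, and
$\partial^\alpha(S\star\varphi)=(\partial^\alpha S)\star\varphi$. For $\varphi\in\D_0$ the function
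$(S\star\varphi)(x)=(S|\varphi(x-\cdot))$ is smooth and supported in $\supp S+\supp\varphi$.

\begin{lemma}[Two Estimates]\label{L: Estimates}\leavevmode
\begin{description}
\item[(i)] If $S\in\E'(\R^d)$, then the net $(\|S\star\varphi\|_\infty)$ is moderate.
\item[(ii)] If $g\in\mathcal{C}^p(\R^d)$, $p\geq0$, has compact support, then
$R_\varphi^{-p}\,\|g\star\varphi-g\|_\infty\to0$. In particular, $(\|g\star\varphi-g\|_\infty)$ is negligible
for $g\in\D_0$.
\end{description}
\end{lemma}

\begin{proof}
(i) With $C,k$ as above, (\ref{E: Scale}) gives $\|S\star\varphi\|_\infty\leq CR_\varphi^{-2(k+d)}$ for
$\varphi\in\D_{k+1}$.

(ii) Let $P_x$ be the Taylor polynomial of order $p$ of $y\mapsto g(x-y)$ at $y=0$. The derivatives of $g$ of
order $p$ are uniformly continuous, so $g(x-y)-P_x(y)=o(\|y\|^p)$ as $y\to0$, uniformly in $x$. For
$\varphi\in\D_{p+1}$, (\ref{E: Shape}) gives
\[
|(g\star\varphi)(x)-g(x)|=\Big|\int\big(g(x-y)-P_x(y)\big)\varphi(y)\,dy\Big|
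\leq2\sup_{\|y\|\leq R_\varphi}|g(x-y)-P_x(y)|.\qedhere
\]
\end{proof}

\begin{definition}[Regularization]\label{D: Regularization}
As in \cite{TV}, let $C_{\Omega,\varphi}\in\D(\Omega)$ be the convolution of $\varphi$ with the characteristic
function of
\[
\widetilde\Omega_\varphi=\{x\in\Omega:\ d(x,\partial\Omega)>2R_\varphi,\ \|x\|<1/R_\varphi\}.
\]
The \textbf{regularization} $T\conv\varphi$ of $T\in\D'(\Omega)$ is the restriction of
$(C_{\Omega,\varphi}T)\star\varphi$ to $\Omega$.
\end{definition}

\begin{lemma}[Reduction to Compact Support]\label{L: Reduction}
If $S\in\E'(\R^d)$ agrees with $T\in\D'(\Omega)$ near $K\Subset\Omega$, then a.e. we have
$T\conv\varphi=S\star\varphi$ near $K$.
\end{lemma}

\begin{proof}
Let $L\Subset\Omega$ be a neighborhood of $K$ on whose interior $S=T$. Since $R_\varphi\to0$, a.e. we have
$L-\supp\varphi\subseteq\widetilde\Omega_\varphi$, and hence $C_{\Omega,\varphi}=\int\varphi\,dx=1$ on $L$. Then
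$C_{\Omega,\varphi}T-S$ vanishes on the interior of $L$. Its convolution with $\varphi$ vanishes near $K$ as
soon as $R_\varphi<d(K,\partial L)$.
\end{proof}

Such an $S$ always exists: take $S=\chi T$ with $\chi\in\D(\Omega)$ equal to $1$ near $K$. This $S$ is smooth or
continuous whenever $T$ is.

\section{The Asymptotic Fields and Algebras}\label{S: Asymptotic}

The moderate nets form a ring in which the negligible nets form an ideal. For nets of functions this follows
from the Leibniz rule.

\begin{definition}[Asymptotic Numbers and Functions]\label{D: Asymptotic}\leavevmode
\begin{enumerate}
\item $\hC$ and $\hE(\Omega)$ are the rings of moderate nets in $\C$ and in $\E(\Omega)$, respectively, modulo
the negligible nets. We write $\widehat{A_\varphi}$ for the class of $(A_\varphi)$. The classes of real nets
form $\hR$, and the constant nets embed $\C$ in $\hC$.
\item A non-zero class $\widehat{A_\varphi}$ of a real net is \textbf{positive} if $A_\varphi>0$ a.e. The
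\textbf{absolute value} of $a=\widehat{A_\varphi}\in\hC$ is $|a|=\widehat{|A_\varphi|}$. We call $a$
\textbf{infinitesimal} if $|a|<1/n$ for all $n\in\N$, that is, if $A_\varphi\to0$.
\item The \textbf{valuation} and the \textbf{ultra-norm} of $a=\widehat{A_\varphi}$ are
\[
v(a)=\sup\{q\in\R:\ |A_\varphi|\leq R_\varphi^q\text{ a.e.}\},\qquad |a|_v=e^{-v(a)}.
\]
\end{enumerate}
\end{definition}

\begin{theorem}[Scalars]\label{T: Scalars}
Statement \#\ref{No: Scalars} of Theorem~\ref{T: Main} holds.
\end{theorem}

\begin{proof}
If $\widehat{A_\varphi}\neq0$, then $|A_\varphi|>R_\varphi^p$ a.e. for some $p$, because $\U$ is an ultrafilter.
So $1/A_\varphi$ is defined a.e. and moderate, and $\hR$ and $\hC$ are fields. If the net is real, it has one
sign a.e., and the same lower bound shows that a negligible change does not affect this sign. Thus $\hR$ is a
totally ordered field, $\hC=\hR\oplus i\hR$, and $\widehat{R_\varphi}$ is a positive infinitesimal.

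Given a polynomial $x^k+\sum_{j<k}\widehat{A_{j,\varphi}}\,x^j$ with $k\geq1$, choose for each $\varphi$ a complex
root $X_\varphi$ of $x^k+\sum_{j<k}A_{j,\varphi}x^j$. Since $|X_\varphi|\leq1+\sum_j|A_{j,\varphi}|$, this net is
moderate, and its class is a root. Hence $\hC$ is algebraically closed. An ordered field $F$ with $F(i)$
algebraically closed is real closed (van der Waerden~\cite{vdW}, Chapter 11), so $\hR$ is real closed.

For $q'<q$ we have $2R_\varphi^q\leq R_\varphi^{q'}$ a.e. Therefore $v$ does not depend on representatives and
$v(a+b)\geq\min\{v(a),v(b)\}$. By definition $v(a)=\infty$ exactly when $a=0$, and $|a|<|b|$ implies
$v(a)\geq v(b)$. For $a\neq0$ the ultrafilter property gives $v(a)=\lim\,\ln|A_\varphi|/\ln R_\varphi$, whence
$v(ab)=v(a)+v(b)$.
\end{proof}

\begin{theorem}[Sheaf of Differential Algebras]\label{T: Sheaf}
Statement \#\ref{No: Algebra} of Theorem~\ref{T: Main} holds.
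\end{theorem}

\begin{proof}
Differentiation, restriction, composition with a diffeomorphism and the map $f\mapsto\int f\tau\,dx$ are
linear and preserve moderateness and negligibility. So they are defined on classes. Nets of constant functions
make $\hE(\Omega)$ an algebra over $\hC$. If $\widehat{f_\varphi}\in\hE(\R^d)$ has zero gradient, then
$(f_\varphi-f_\varphi(0))$ is negligible by the mean value inequality on balls, so $\widehat{f_\varphi}\in\hC$.
The converse is clear.

Let $(\chi_i)$ be a locally finite smooth partition of unity subordinate to an open cover $(\Omega_i)$ of
$\Omega$, and let $\mathcal{O}\subseteq\Omega$ be open. If each net $(g^i_\varphi)$ is moderate (negligible) on
$\mathcal{O}\cap\Omega_i$, then $(\sum_i\chi_ig^i_\varphi)$ is moderate (negligible) on $\mathcal{O}$. Indeed, for
$K\Subset\mathcal{O}$ we apply the Leibniz rule on the finitely many non-empty sets $K\cap\supp\chi_i$. In
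particular a net $f_\varphi=\sum_i\chi_if_\varphi$ which is negligible on each $\Omega_i$ is negligible on $\Omega$.
Also, if the classes $\widehat{f^i_\varphi}\in\hE(\Omega_i)$ agree on the overlaps, then
$f_\varphi=\sum_i\chi_if^i_\varphi$ is moderate and $f_\varphi-f^j_\varphi=\sum_i\chi_i(f^i_\varphi-f^j_\varphi)$ is
negligible on $\Omega_j$. These are the two sheaf axioms.
\end{proof}

\section{The Embedding and Multiplication of Schwartz Distributions}\label{S: Embedding}

\begin{definition}[Embedding]\label{D: Embedding}
For $T\in\D'(\Omega)$ we let $E_\Omega(T)=\widehat{T\conv\varphi}$. Locally integrable functions are embedded
as distributions.
\end{definition}

The formula involves only $T$, $\Omega$ and the index $\varphi$, with no further choice. This is the sense in
which $E_\Omega$ is \textbf{canonical} and $\hE(\Omega)$ is a \textbf{full algebra} in \cite{TV}.

\begin{theorem}[Properties of $E_\Omega$]\label{T: Embedding}
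$E_\Omega$ is well defined and satisfies statement \#\ref{No: Embedding} of Theorem~\ref{T: Main}.
\end{theorem}

\begin{proof}
Given $K\Subset\Omega$, let $S=\chi T$ with $\chi\in\D(\Omega)$ equal to $1$ near $K$. By
Lemma~\ref{L: Reduction}, a.e.
\begin{equation}\label{E: Local}
\partial^\alpha(T\conv\varphi)=(\partial^\alpha S)\star\varphi\quad\text{near $K$, for all }\alpha.
\end{equation}
So $(T\conv\varphi)$ is moderate by Lemma~\ref{L: Estimates}(i). Clearly $E_\Omega$ is linear. We prove (a) after
(b) and (c).

(b) If $T=f$ is smooth, then $\partial^\alpha S\in\D_0$. By (\ref{E: Local}) and Lemma~\ref{L: Estimates}(ii),
the net $(f\conv\varphi-f)$ is negligible.

(c) Take $K=\supp\tau$ and let $u=S\star\check\tau\in\D_0$, where $\check\tau(x)=\tau(-x)$. Then a.e.
\[
(T\conv\varphi|\tau)-(T|\tau)=(S\star\varphi\star\check\tau)(0)-(S\star\check\tau)(0)=(u\star\varphi-u)(0),
\]
which is negligible by Lemma~\ref{L: Estimates}(ii). It follows that $E_\Omega$ is injective.

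(a) Since $\partial^\alpha S$ agrees with $\partial^\alpha T$ near $K$, Lemma~\ref{L: Reduction} and
(\ref{E: Local}) give, a.e., $(\partial^\alpha T)\conv\varphi=\partial^\alpha(T\conv\varphi)$ near $K$. If $K$ lies
in an open set $\mathcal{O}\subseteq\Omega$, then a.e. the regularizations of $T$ and of its restriction to
$\mathcal{O}$ both equal $S\star\varphi$ near $K$. As $K$ is arbitrary, the embedding commutes with derivatives
and restrictions. Being injective on every open set, it preserves supports.

(d) By (b) and (c), both sides equal $(T|f\tau)$.

(e) By (c) and a change of variables, both sides equal
$\big(T\,\big|\,(\tau'\circ\psi^{-1})\,|\det D\psi^{-1}|\big)$.

(f) By (\ref{E: Local}) and Lemma~\ref{L: Estimates}(ii) with $p=0$, the regularizations of $g$, $h$ and $gh$
converge to these functions uniformly on $\supp\tau$. Hence
$\int\big((g\conv\varphi)(h\conv\varphi)-(gh)\conv\varphi\big)\tau\,dx\to0$.
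\end{proof}

\section{Asymptotic Functions and Non-Standard Analysis}\label{S: NSA}

\begin{definition}[$\rho$-Asymptotic Numbers and Functions]\label{D: NSA}
For a set $X$, let $^*X$ be the set of nets in $X$ modulo equality a.e., with operations and relations defined
a.e. We write $\langle x_\varphi\rangle$ for the class of a net and let
$\rho=\langle R_\varphi\rangle\in{^*\R}$.
\begin{enumerate}
\item A number $\zeta\in{^*\C}$ is \textbf{$\rho$-moderate} if $|\zeta|\leq\rho^{-m}$ for some $m\in\N$, and
\textbf{$\rho$-negligible} if $|\zeta|\leq\rho^p$ for all $p\in\N$.
\item The \textbf{monad} $\mu(\Omega)$ consists of the points $\langle x_\varphi\rangle$ such that $x_\varphi$
converges to a point of $\Omega$. A function $f\in{^*\E(\Omega)}$ is $\rho$-moderate ($\rho$-negligible) if
$\partial^\alpha f(\xi)$ is so for all $\alpha$ and all $\xi\in\mu(\Omega)$.
\item $^\rho\R$, $^\rho\C$ and $^\rho\E(\Omega)$ consist of the $\rho$-moderate elements of $^*\R$, $^*\C$ and
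$^*\E(\Omega)$ modulo the $\rho$-negligible ones (\cite{Rob}, \cite{OT}).
\end{enumerate}
\end{definition}

We compare the two constructions by evaluating at maximum points, as in the point value characterization of
Colombeau functions (Oberguggenberger \& Kunzinger~\cite{OK}).

\begin{theorem}[Isomorphisms]\label{T: Isomorphisms}
The map $(x_\varphi)\mapsto\langle x_\varphi\rangle$ induces isomorphisms of fields $\hR\to{^\rho\R}$ and
$\hC\to{^\rho\C}$, and of differential algebras $\hE(\Omega)\to{^\rho\E(\Omega)}$.
\end{theorem}

\begin{proof}
The map is onto and preserves the operations. So it suffices to show that a net is moderate (negligible)
exactly when its image is $\rho$-moderate ($\rho$-negligible). For numbers this is the definition. For
functions, observe that $\langle x_\varphi\rangle\in\mu(\Omega)$ exactly when $x_\varphi$ lies a.e. in some fixed
$K\Subset\Omega$. Hence bounds on compact sets give bounds on the monad. Conversely, given $\alpha$ and a
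non-empty $K\Subset\Omega$, choose $x_\varphi\in K$ with
$|\partial^\alpha f_\varphi(x_\varphi)|=\|\partial^\alpha f_\varphi\|_K$. The bound at $\langle x_\varphi\rangle$ is
then the required bound on $K$.
\end{proof}

\section{Spherical Completeness and the Hahn--Banach Extension Principle}\label{S: HB}

Let $\K$ be a field with a multiplicative ultra-norm $|\cdot|_v$. If two closed balls in $\K$ meet, then the
one of smaller radius lies in the other. The field is \textbf{spherically complete} if every non-empty family
of closed balls of positive radii, any two of which meet, has a common point. For Robinson's fields this
property is due to W.A.J. Luxemburg~\cite{Lux}. Our proof is the usual diagonal argument for countable
saturation of ultrapowers.

\begin{theorem}[Spherical Completeness]\label{T: Spherical}
$\hR$ and $\hC$ are spherically complete.
\end{theorem}

\begin{proof}
From the given family choose balls $B_n=\{z:v(z-a_n)\geq s_n\}$, $n\in\N$, whose radii decrease to the infimum
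of all the radii. If the infimum is attained, repeat a ball of least radius. The $B_n$ are nested and every
ball of the family contains one of them, so it suffices to find a point in all $B_n$.

Let $a_n=\widehat{A_{n,\varphi}}$, with real nets in the case of $\hR$. Call $n$ \emph{admissible} for $\varphi$ if
\[
R_\varphi\leq1/n\quad\text{and}\quad|A_{n,\varphi}-A_{j,\varphi}|\leq R_\varphi^{\,s_j-1/n}\ \text{ for all }j\leq n.
\]
Each $n$ is admissible a.e., because $a_n\in B_j$ for $j\leq n$. Each $\varphi$ has only finitely many
admissible $n$. Let $Z_\varphi=A_{N,\varphi}$, where $N$ is the largest of them, and $Z_\varphi=0$ if there is
none. For fixed $n\geq j$ we have $N\geq n$ a.e., and hence
$|Z_\varphi-A_{j,\varphi}|\leq R_\varphi^{\,s_j-1/n}$ a.e. Thus $(Z_\varphi)$ is moderate. Letting $n\to\infty$
gives $\widehat{Z_\varphi}\in B_j$ for every $j$.
\end{proof}

An \textbf{ultra-normed space} over $\K$ is a vector space with a real-valued norm such that
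$\|\lambda x\|=|\lambda|_v\|x\|$ and $\|x+y\|\leq\max\{\|x\|,\|y\|\}$. The \textbf{norm} of a linear functional
$F$ is the least $c\geq0$ with $|F(x)|_v\leq c\|x\|$ for all $x$.

\begin{theorem}[Hahn--Banach, after Ingleton]\label{T: HB}
Let $V$ be an ultra-normed space over a spherically complete field $\K$. Every linear functional $F:W\to\K$ of
finite norm $c$ on a subspace $W$ of $V$ extends to a linear functional of norm $c$ on $V$.
\end{theorem}

\begin{proof}
We may assume $c>0$. By Zorn's lemma it suffices to extend $F$ to $W+\K x_0$ for $x_0\notin W$. The closed
balls with centers $F(x)$ and radii $c\|x-x_0\|$, $x\in W$, meet pairwise, because
\[
|F(x)-F(x')|_v\leq c\max\{\|x-x_0\|,\|x'-x_0\|\}.
\]
Let $F(x_0)$ be a common point and extend linearly. Then $|F(x-x_0)|_v\leq c\|x-x_0\|$ for all $x\in W$. Every
vector of $W+\K x_0$ outside $W$ is a scalar multiple of some $x-x_0$, so the norm is still $c$.
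\end{proof}

Theorem~\ref{T: Isomorphisms} gives statement \#\ref{No: NSA}, and Theorems~\ref{T: Spherical} and \ref{T: HB}
give statement \#\ref{No: HB}. This completes the proof of Theorem~\ref{T: Main}.

\end{document}
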